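\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title[Spectrum, mixing time and KPZ fluctuations of Rule 54]{Spectrum, mixing time and KPZ fluctuations of the Rule 54 automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the characteristic polynomial of the Rule 54 reversible cellular automaton driven by two stochastic reservoirs. It is a product indexed by binary necklaces. This proves the orbital structure of the spectrum conjectured by Prosen and Bu\v{c}a and gives all multiplicities. We also show that the chain with $n$ cells has a cutoff at an explicit multiple of $n\log n$. For the stochastic deformation of Rule 54, we find the steady state for all parameters and prove Tracy--Widom fluctuations on the line. The proofs delete the occupied cells from the space-time picture. What remains is a six-vertex model whose height function is the original time.
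\end{abstract}

\maketitle

\section{Introduction}

A basic model of non-equilibrium statistical mechanics is a deterministic many-body system whose ends are coupled to stochastic reservoirs. Such a system is a Markov chain. Its stationary law describes transport, and the rest of its spectrum describes relaxation. The stationary law is known for several interacting integrable systems, but the complete spectrum and the time needed to reach stationarity are much harder to obtain.

In this paper, we consider the Rule 54 automaton of \cite{BBGP}. Each cell of a one-dimensional lattice is empty ($0$) or occupied ($1$). Even and odd cells are updated alternately, as follows:
\begin{itemize}
\item if at least one neighbor is occupied, then the cell flips;
\item if both neighbors are empty, then the cell keeps its value.
\end{itemize}
The occupied cells form right-moving and left-moving solitons, which delay each other when they collide. The model is a standard test case for interacting integrable dynamics, see the review \cite{BKP}. Bethe equations for the closed ring were found in \cite{FGV}.

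The boundary-driven chain with $n$ cells was introduced in \cite{PM}, where its steady state was computed. Further drivings were solved in \cite{PB,IT}, and large deviations in \cite{BGPV}. Prosen and Bu\v{c}a \cite{PB} constructed two families of eigenvectors, called the zeroth and the first orbital. From numerical diagonalization, they conjectured the structure of the whole spectrum: there are $2^{n-2}$ nonzero eigenvalues, and apart from the four in the zeroth orbital, they form $n/2-2$ orbitals, each consisting of $4(n-3)$ roots of Bethe-like equations, with large degeneracies. Our first result determines the spectrum.

\begin{claim}[Complete spectrum]\label{claim:1}
For both drivings of \cite{PB} and all even $n\ge4$, the characteristic polynomial is an explicit product. Unless a certain parameter $\kappa$ vanishes, it has $2^{n-2}$ nonzero roots, organized in orbitals as above. The mean degeneracy in the orbital $j\ge1$ is $\frac1{n-3}\binom{n-3}{j}$, and for large $n$ the spectral gap is attained in the first orbital.
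\end{claim}

The chain is not reversible, so its eigenvalues do not determine the mixing time. We obtain the latter by a separate argument.

\begin{claim}[Cutoff]\label{claim:2}
Under the conditional driving of \cite{PB} with $\kappa\ne0$, the total variation mixing time is $c\,n\log n+O(n)$ at every precision, with an explicit $c>0$.
\end{claim}

We also study the stochastic deformation introduced in \cite{P}. Here a cell with two empty neighbors changes from $0$ to $1$ with probability $p$, and from $1$ to $0$ with probability $q$. Paletta and Prosen \cite{PP1} constructed its steady state by a recursive matrix ansatz, which they verified up to level $50$ for fixed parameters. They also reported preliminary evidence of Kardar--Parisi--Zhang (KPZ) scaling.

\begin{claim}[Steady state and KPZ fluctuations]\label{claim:3}
For the deformed model with conditional driving, the steady state is given for all sizes and parameters by a quadratic algebra with two generators. On $\Z$, if $0<p,q<1$ and $p\neq q$, then under a suitable step initial condition the time spent empty by the origin up to time $T$ has GUE Tracy--Widom fluctuations of order $T^{1/3}$.
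\end{claim}

Claims \ref{claim:1} and \ref{claim:2} are made precise in Theorems \ref{thm:spec} and \ref{thm:mix}, and Claim \ref{claim:3} in Theorems \ref{thm:ness} and \ref{thm:kpz}.

Our approach is to skip, separately at each cell, all times at which it is occupied. The remaining space-time points form a square lattice, and the skipped pieces become bits on its edges. These bits evolve as the stochastic six-vertex model of \cite{GS}, and they move freely when $p=q=0$. The original time is a sum of bits.

Deleting solitons and recovering the original coordinate as a sum of deleted variables is a known technique for the box-ball system. See \cite{MIT} for the $10$-elimination, \cite{S} for the $k$-skip map and \cite{OSS} for the resulting decomposition of the position of a tagged soliton. We perform the deletion in the time direction, using the fact that occupied cells appear there in pairs, which is also the basis of \cite{KP}.

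A relation with the six-vertex model was recently found in \cite{PP2}: for open chains with unconditional boundary flips, a similarity transformation maps the deformed dynamics to a six-vertex circuit. When the end cell flips at every step, our change of time is deterministic at the boundary. For the reservoirs considered here it is random, and the two spectra are related by the nonlinear eigenvalue problem of Proposition \ref{prop:det}.

Section \ref{sec:model} defines the model and states the results for Rule 54. Section \ref{sec:skip} develops the skip map. The results for the deformation are stated in Section \ref{sec:def}. The four theorems are proved in Sections \ref{sec:pspec}--\ref{sec:pkpz}, and Appendix \ref{app} treats the second driving of \cite{PB}.

\section{Boundary-driven Rule 54}\label{sec:model}

\subsection{Dynamics}

Let $n\ge4$ be even and $m:=n-3$. We number the cells $-1,0,\dots,m+1$. Fix $p,q\in[0,1)$ and $\alpha,\beta,\gamma,\delta\in(0,1)$. Stochastic matrices have row sums one, and
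\[
f:=\begin{pmatrix}1-p&p\\ q&1-q\end{pmatrix}.
\]
When a cell $x\in\{0,\dots,m\}$ is updated, it flips if it has an occupied neighbor, and otherwise it makes a transition according to $f$. When the cell $-1$ is updated, it becomes empty with probability $\alpha$ if the cell $0$ is empty, and with probability $\beta$ if the cell $0$ is occupied. The cell $m+1$ is updated from the cell $m$ in the same way, with $\gamma,\delta$. This is the \emph{conditional driving} of \cite{PB}. One step consists of updating all even cells and then all odd cells. We denote its transition matrix by $U$. Rule 54 is the case $p=q=0$.

It is convenient to remove the two boundary cells. Define
\[
L:=\begin{pmatrix}\alpha(1-p)&1-\alpha(1-p)\\ 1-\beta(1-q)&\beta(1-q)\end{pmatrix},\qquad
R:=\begin{pmatrix}\gamma(1-p)&1-\gamma(1-p)\\ 1-\delta(1-q)&\delta(1-q)\end{pmatrix}.
\]
Let $\Lambda:=\{0,\dots,m\}$, $f_0:=L$, $f_m:=R$, and $f_x:=f$ for $0<x<m$. In the \emph{interior chain} $(\eta_T)_{T\ge0}$ on $\{0,1\}^\Lambda$, the cell $x$ flips if it has an occupied neighbor in $\Lambda$, and otherwise moves according to $f_x$. The order of updates is as before, and we call the transition matrix $P$.

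For a chain with a unique stationary law, $t_{\rm mix}(\varepsilon)$ is the first time at which the total variation distance to this law is at most $\varepsilon$ for every initial state. Uniqueness for $P$ is shown in Corollary \ref{cor:unique}.

\begin{lemma}\label{lem:interior}
We have $\det(1-zU)=\det(1-zP)$. The stationary law of $P$ is the marginal of that of $U$, and the mixing times of $U$ and $P$ differ by at most $2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the restriction to $\Lambda$. Let $B$ be the kernel which takes an interior configuration, samples the cell $-1$ from the cell $0$, and performs one step of $U$. This is well defined because a step does not read the old value of the cell $m+1$. By the definition of $L$ and $R$, we have $B\Pi=P$.

After any step, the cell $-1$ has just been sampled from the cell $0$. Hence $U\Pi B=U^2$ and $B\Pi B=BU$, and so
\[
U^{T+2}=U\Pi P^TB,\qquad P^{T+1}=BU^T\Pi\qquad(T\ge0).
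\]
These identities give $\tr U^{T+2}=\tr P^{T+2}$, so the nonzero eigenvalues agree with multiplicities. They also give the other assertions, since Markov kernels contract total variation.
\end{proof}

\subsection{Spectrum and mixing time}

In this subsection $p=q=0$. Define
\begin{equation}\label{eq:M}
L_z(b,a):=z^{1+a+b}L(b,a),\qquad M(z):=L_zR,
\end{equation}
and $\kappa:=(\alpha+\beta-1)(\gamma+\delta-1)$. Then $\det M(z)=\kappa z^4$ and
\[
\tr M(z)=\alpha\gamma z+(1+\kappa-\alpha\gamma-\beta\delta)z^2+\beta\delta z^3 .
\]
For odd $d$ and $0\le i<d/2$, put
\[
F_{d,i}(z):=1-(\kappa z^4)^i\tr\big(M(z)^{d-2i}\big)+(\kappa z^4)^d .
\]
Let $\ell(d,i)$ be the number of aperiodic binary necklaces of length $d$ with $i$ ones. In terms of the M\"obius function,
\[
\ell(d,i)=\frac1d\sum_{c\mid\gcd(d,i)}\text{M\"ob}(c)\binom{d/c}{i/c}.
\]
Finally, let $\rho$ and $\rho'$ be the stationary probabilities of the state $1$ for $LR$ and $RL$, that is,
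\[
\rho=\frac{\alpha(1-\gamma)+(1-\alpha)\delta}{1-\kappa},\qquad
\rho'=\frac{\gamma(1-\alpha)+(1-\gamma)\beta}{1-\kappa},
\]
and put $h:=1+\rho+\rho'$.

\begin{theorem}\label{thm:spec}
Assume that $p=q=0$.
\begin{enumerate}
\item For every even $n\ge4$, we have
\begin{equation}\label{eq:char}
\det(1-zU)=\prod_{d\mid n-3}\ \prod_{0\le i<d/2}F_{d,i}(z)^{\ell(d,i)}.
\end{equation}
\item Assume that $\kappa\ne0$. As $n\to\infty$, the largest modulus of an eigenvalue of $U$ other than $1$ is
\[
1-\frac{\log(1/|\kappa|)}{hn}+o\Big(\frac1n\Big).
\]
For large $n$, it is attained only at reciprocals of roots of $F_{n-3,1}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:orb}\rm
Let $\kappa\neq0$. Then $F_{d,i}$ has degree $4d$, and \eqref{eq:char} has degree $2^{n-2}$. The zeroth orbital is given by $F_{1,0}$, which is the quartic of \cite[Section 2]{PB} for the eigenvalue $1/z$. For $1\le j\le n/2-2$, the $j$-th orbital consists of the numbers $1/z$ with $F_{m,j}(z)=0$. Equivalently, for some $\mu\in\mathbb C$,
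\begin{equation}\label{eq:bethe}
\mu^2-\mu\tr M(z)+\kappa z^4=0,\qquad \mu^{m-2j}(\kappa z^4)^j=1 .
\end{equation}
These are the Bethe-like equations, written in our variables. The factors $F_{d,i}$ in \eqref{eq:char} with $i/d=j/m$ divide $F_{m,j}$, and their total degree is $4\binom mj$. Thus the mean degeneracy is $\frac1m\binom mj$. It depends on $n$ when $j\ge2$, unlike the value $2^{j-1}$ quoted in \cite{BKP}. All multiplicities in this paper are algebraic.
\end{remark}

\begin{theorem}\label{thm:mix}
Assume that $p=q=0$ and $\kappa\ne0$. For every $\varepsilon\in(0,1)$, the mixing time of $U$ satisfies
\[
t_{\rm mix}(\varepsilon)=\frac{h}{2\log(1/|\kappa|)}\,n\log n+O(n),
\]
where the implied constant depends only on $\varepsilon,\alpha,\beta,\gamma,\delta$.
\end{theorem}

\section{Skip map for Rule 54}\label{sec:skip}

In this section $p,q\in[0,1)$ are arbitrary. We allow $\Lambda=\{0,\dots,m\}$ as above, and also $\Lambda=\Z$ with $f_x=f$ for all $x$.

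\subsection{Trajectories and height functions}

Let $\mathcal L:=\{(x,t)\in\Lambda\times\Z\,;\ x+t\text{ is even}\}$. A \emph{trajectory} is a map $s:\mathcal L\to\{0,1\}$. Its configuration at step $T$ is given by $\eta_T(x)=s(x,2T)$ for even $x$ and $\eta_T(x)=s(x,2T+1)$ for odd $x$.

For $x+t$ odd, the \emph{update at $(x,t)$} is the transition from $s(x,t-1)$ to $s(x,t+1)$. We call it \emph{free} if all neighbors of $x$ in $\Lambda$ are empty at time $t$, and \emph{forced} otherwise. A trajectory is \emph{admissible} if every forced update is a flip.

We refer to $\{x-1,x\}\subset\Lambda$ as the bond $x$. Let $u_x(t)$ be whichever of $s(x-1,t)$ and $s(x,t)$ is defined. Admissibility says that $u_x(t)=1$ implies $u_x(t-1)\ne u_x(t+1)$. In other words, every maximal run of $1$s in $u_x$ has length two. We delete these runs and record where they were:
\[
\begin{array}{rccccccccccccc}
u_x:&0&&0&11&0&11&0&&0&&0&11&0\\
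\text{bits}:&&0&&1&&1&&0&&0&&1&
\end{array}
\]

Consecutive zeros of $u_x$ are at distance $1$ or $3$, so they alternate between the columns $x-1$ and $x$. We can therefore list the zeros of each column $x$ as $\tau(x,k)$, $(x,k)\in\mathcal L$, in such a way that
\begin{equation}\label{eq:height}
\tau(x,k)\equiv x\pmod 2,\qquad \tau(y,k+1)-\tau(x,k)\in\{1,3\}\quad\text{if }|x-y|=1 .
\end{equation}
The labeling is unique up to an even shift of $k$. Conversely, any $\tau$ satisfying \eqref{eq:height} lists the zeros of an admissible trajectory. We call $\tau$ the \emph{height function}, and $k$ the \emph{level}.

Over the bond $x$, the lattice $\mathcal L$ has one edge between the levels $k$ and $k+1$. We write the increment of $\tau$ along it as $1+2e_k(x)$, with $e_k(x)\in\{0,1\}$. The \emph{skip map} sends $s$ to the bits $(e_k(x))$. The steps at which the cell $0$ is empty are $C_j:=\tau(0,2j)/2$, and
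\begin{equation}\label{eq:clock}
C_{j+1}-C_j=1+a_j+b_j,\qquad b_j:=e_{2j}(1),\quad a_j:=e_{2j+1}(1).
\end{equation}

\subsection{Dynamics of the bits}

Two consecutive zeros $(x,k)$ and $(x,k+2)$ are the bottom and the top of a face of $\mathcal L$, which we call the face $(x,k)$. Its \emph{inputs} are the bits $e_k$ on the bonds containing $x$, and its \emph{outputs} are the bits $e_{k+1}$ on the same bonds. At an end of $\Lambda$ there is one input and one output.

\begin{lemma}\label{lem:face}
If the inputs of the face $(x,k)$ differ, then the outputs are obtained by exchanging them, and all updates of the cell $x$ between $\tau(x,k)$ and $\tau(x,k+2)$ are forced. If the inputs all equal $b$, then the outputs have a common value $a$, exactly one of these updates is free, and it is a transition from $b$ to $a$.
\end{lemma}

\begin{proof}
On each bond containing $x$, the sum of the input and the output is $\frac12(\tau(x,k+2)-\tau(x,k))-1$. This gives the assertions on the outputs.

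Each neighboring column has exactly one zero between $\tau(x,k)$ and $\tau(x,k+2)$. A free update occurs exactly when these zeros are simultaneous, that is, when the inputs have a common value $b$. Its time is $t=\tau(x,k)+1+2b$. Finally, $s(x,t-1)=0$ if and only if $b=0$, and $s(x,t+1)=0$ if and only if $a=0$.
\end{proof}

Accordingly, we define the \emph{gate} at $x$ to be the following Markov kernel. Different inputs are exchanged. Inputs all equal to $b$ are all replaced by $a$ with probability $f_x(b,a)$. The \emph{circuit} applies independent gates at the faces $(x,k)$.

When $\Lambda=\{0,\dots,m\}$ and $p=q=0$, all gates with $0<x<m$ are exchanges. Then the bits travel along diagonals:
\begin{equation}\label{eq:free}
e_{2j+x}(x)=a_j,\qquad e_{2j+1-x}(x)=b_j\qquad(1\le x\le m).
\end{equation}
The gate at the face $(0,2j)$ produces $a_j$ from $b_j$ according to $L$. The gate at the face $(m,2j+m)$ produces $b_{j+m}$ from $a_j$ according to $R$.

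\subsection{Configurations as paths}

An occupied cell of $\eta\in\{0,1\}^\Lambda$ is \emph{isolated} if its neighbors in $\Lambda$ are empty. Define $t_\eta(x)$ by the table
\begin{equation}\label{eq:profile}
\begin{array}{c|ccc}
&\text{empty}&\text{isolated}&\text{occupied, not isolated}\\\hline
x\text{ even}&0&-2&2\\
x\text{ odd}&1&3&-1
\end{array}
\end{equation}
The increments $\nabla t_\eta(x):=t_\eta(x)-t_\eta(x-1)$ belong to $\{\pm1,\pm3\}$.

\begin{lemma}\label{lem:cut}
An admissible trajectory satisfies $\eta_0=\eta$ if and only if, for every bond $x$, the times $t_\eta(x-1)$ and $t_\eta(x)$ are consecutive zeros of $u_x$, in some order.
\end{lemma}

\begin{proof}
Assume that $\eta_0=\eta$ and consider the word $u_x(0)u_x(1)$. If it is $00$, then $0,1$ are consecutive zeros. If it is $11$, then $-1,2$ are consecutive zeros. If it is $01$, then $0,3$ are consecutive zeros, which is the claim when the odd cell is isolated. If that cell is not isolated, then its other bond carries $11$. Hence its column vanishes at time $-1$, and $-1,0$ are consecutive zeros of $u_x$. The case $10$ is symmetric.

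Conversely, a cell with $t_\eta(x)\in\{0,1\}$ is then empty in $\eta_0$. Any other cell belongs to a bond with consecutive zeros $-2,1$ or $0,3$ or $-1,2$, and its value in $\eta_0$ is one of the two $1$s between them.
\end{proof}

Define a path in $\mathcal L$ by $k_\eta(0):=0$ and $k_\eta(x)-k_\eta(x-1):=\operatorname{sign}\nabla t_\eta(x)$. We give its edge over the bond $x$ the bit $(|\nabla t_\eta(x)|-1)/2$.

\begin{proposition}\label{prop:circuit}
Start the chain from $\eta$, and extend it to negative times by running backwards the deterministic rule in which free updates change nothing. Label the zeros so that $\tau(0,0)=t_\eta(0)$. Then $\tau(x,k_\eta(x))=t_\eta(x)$ for all $x$. The bits above the path $k_\eta$ are obtained from those on the path by independent gates at the faces $(x,k)$, $k\ge k_\eta(x)$.
\end{proposition}

\begin{proof}
The extended trajectory is admissible, so the first assertion follows from Lemma \ref{lem:cut}.

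The chain performs the updates at $(x,t)$ with $t\ge1$. The faces with $k\ge k_\eta(x)$ contain the updates with $t>t_\eta(x)$. These conditions agree if $t_\eta(x)\in\{0,1\}$. For $t_\eta(x)=-2,3,2,-1$, they differ only at $t=-1,2,1,0$, respectively. At that time a neighbor is occupied, by the proof of Lemma \ref{lem:cut}. Thus the two conditions select the same free updates.

Attach independent uniform random variables to the faces with $k\ge k_\eta(x)$, and perform each free update using the variable of its face. The label of this face is determined by the past, by counting zeros in the column. By Lemma \ref{lem:face}, no variable is used twice. Hence we obtain a realization of the chain. By the same lemma, the outputs of each face are a function of its inputs and its own variable, with the law of the gate.
\end{proof}

\subsection{A determinant identity}

Now let $\Lambda=\{0,\dots,m\}$. Let $V(z)$ be the matrix on $\{0,1\}^m$ obtained by applying the gates at even $x$ and then those at odd $x$, with $L$ replaced by the matrix $L_z$ of \eqref{eq:M}. Thus $V(1)$ is the transition matrix of $(e_{2j})_j$, and the exponent of $z$ records \eqref{eq:clock}.

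\begin{corollary}\label{cor:unique}
For both $V(1)$ and $P$, the stationary law is unique, the eigenvalue $1$ is simple, and all other eigenvalues have modulus less than $1$.
\end{corollary}

\begin{proof}
On any finite number of levels, it has positive probability that all bulk gates act as exchanges and both boundary gates output $0$. On this event all bits vanish after $m$ levels, and they remain $0$. Then $\tau(x,k)-k$ is constant on the later levels, so the trajectory visits the empty configuration. Hence each chain has a state which is accessible from every state and has positive holding probability.
\end{proof}

\begin{proposition}\label{prop:det}
We have $\det(1-zP)=\det(1-V(z))$.
\end{proposition}

\begin{proof}
We count periodic orbits, as is usual for the zeta function of a suspension. The trace of $P^T$ is the total weight of the admissible trajectories with period $2T$, where the weight is the product of the probabilities of the free updates in one period. Let $W(T,J)$ be the contribution of those having $J$ zeros per period in column $0$. Note that $1\le J\le T$.

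The $T$ even time translations preserve weights. For each trajectory, exactly $J$ of them bring a zero to $(0,0)$. So the trajectories with $s(0,0)=0$ contribute $\frac JTW(T,J)$.

Label such a trajectory by $\tau(0,0)=0$. Then $\tau(x,k+2J)=\tau(x,k)+2T$, and its bits form a closed path of length $J$ for $V(z)$. By Lemma \ref{lem:face} and \eqref{eq:clock}, the weight of this path is $z^T$ times the weight of the trajectory. Conversely, the bits of a closed path define consistent increments around every face, and hence a unique height function with $\tau(0,0)=0$. Therefore $\tr V(z)^J=\sum_T\frac JTW(T,J)z^T$. It follows that
\[
\sum_{J\ge1}\frac{\tr V(z)^J}{J}=\sum_{T\ge1}\frac{z^T\tr P^T}{T}
\]
as power series in $z$, which is the assertion.
\end{proof}

\section{Stochastic deformation}\label{sec:def}

\subsection{Steady state}

Let $\mathcal A$ be the real unital algebra generated by $D,E$ with the relation
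\begin{equation}\label{eq:alg}
(1-q)DE-(1-p)ED=pD+qE .
\end{equation}
This is an algebra of the type introduced in \cite{DEHP}. Let $\mathcal A_k$ be the span of the words of length at most $k$. Put
\[
A_1:=D,\qquad A_3:=E,\qquad A_{-1}:=E-1,\qquad A_{-3}:=D+1,
\]
\[
w:=L(1,1)A_3-L(0,0)A_1-1,\qquad v:=R(1,1)A_{-3}-R(0,0)A_{-1}-1 .
\]

\begin{theorem}\label{thm:ness}
Let $p,q\in[0,1)$, $\alpha,\beta,\gamma,\delta\in(0,1)$ and $\Lambda=\{0,\dots,m\}$. Up to a scalar, there is a unique nonzero linear functional $\psi$ on $\mathcal A_m$ which vanishes on $w\mathcal A_{m-1}+\mathcal A_{m-1}v$. Write $Z_k:=\psi((D+E)^k)$. Then $2Z_m+Z_{m-1}\ne0$, and the stationary law of $P$ is
\[
\pi(\eta)=\frac{\psi\big(A_{\nabla t_\eta(1)}A_{\nabla t_\eta(2)}\cdots A_{\nabla t_\eta(m)}\big)}{2Z_m+Z_{m-1}} .
\]
Moreover, $\pi(\eta(x)=0)=Z_m/(2Z_m+Z_{m-1})$ for every $x\in\Lambda$.
\end{theorem}

The stationary law of $U$ is $\pi B$, with $B$ as in the proof of Lemma \ref{lem:interior}.

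\subsection{Fluctuations on the line}

Let $\Lambda=\Z$, $p,q\in(0,1)$ and $p\ne q$. We use the initial configuration
\begin{equation}\label{eq:step}
\eta(x)=1\iff
\begin{cases}
|x|\equiv1,2\pmod4&\text{if }p>q,\\
|x|\equiv2,3\pmod4&\text{if }p<q .
\end{cases}
\end{equation}
It consists of two densely packed streams of solitons, which move towards the origin if $p>q$ and away from it if $p<q$. Define real numbers $h_*$ and $g$ by
\[
h_*:=\frac{3\sqrt p+\sqrt q}{\sqrt p+\sqrt q},\qquad g^3:=\frac{(p-q)\sqrt{pq}}{(3\sqrt p+\sqrt q)^4}.
\]

\begin{theorem}\label{thm:kpz}
Start from \eqref{eq:step}, and let $N_T$ be the number of steps $0\le T'<T$ with $\eta_{T'}(0)=0$. As $T\to\infty$,
\[
\frac{N_T-T/h_*}{g\,T^{1/3}}
\]
converges in law to the GUE Tracy--Widom distribution.
\end{theorem}

\section{Proof of Theorem \ref{thm:spec}}\label{sec:pspec}

\subsection{Proof of (1)}

By \eqref{eq:free}, closed paths of length $J$ for $V(z)$ correspond to sequences $(a_j,b_j)_{j\in\Z/J\Z}$, with weight $\prod_jL_z(b_j,a_j)R(a_j,b_{j+m})$. Let $c:=\gcd(J,m)$. The map $j\mapsto j+m$ has $c$ cycles of length $J/c$ on $\Z/J\Z$. Hence, if $\mu_1,\mu_2$ are the eigenvalues of $M(z)$, then
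\[
\tr V(z)^J=\big(\tr M(z)^{J/c}\big)^c=\big(\mu_1^{J/c}+\mu_2^{J/c}\big)^c .
\]
Expand the right-hand side as a sum over binary words of length $c$. Each word is a power of a unique primitive word, whose length $d$ divides $c$. There are $d\,\ell(d,i)$ primitive words of length $d$ with $i$ ones. Thus
\[
\tr V(z)^J=\sum_{d\mid m,\ d\mid J}\ \sum_{i=0}^d d\,\ell(d,i)\big(\mu_1^{d-i}\mu_2^i\big)^{J/d}.
\]
For small $z$, we divide by $J$ and sum over $J$ to get
\[
\det(1-V(z))=\prod_{d\mid m}\prod_{i=0}^d\big(1-\mu_1^{d-i}\mu_2^i\big)^{\ell(d,i)} .
\]
Here $d$ is odd and $\ell(d,i)=\ell(d,d-i)$. Since $\mu_1\mu_2=\kappa z^4$, for $i<d/2$ we have
\[
\big(1-\mu_1^{d-i}\mu_2^i\big)\big(1-\mu_1^i\mu_2^{d-i}\big)=F_{d,i}(z).
\]
Now \eqref{eq:char} follows from Lemma \ref{lem:interior} and Proposition \ref{prop:det}. The last identity and the count of words by their primitive roots also give the assertions in Remark \ref{rem:orb}.

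\subsection{Proof of (2)}

The polynomial $F_{1,0}$ is $\det(1-zP)$ for $m=1$. By Corollary \ref{cor:unique}, its roots other than $1$ have modulus greater than $1$, and they do not depend on $m$.

For $r>0$, the matrix $M(r)$ has positive entries. Denote its eigenvalues by $\mu_\pm(r)$, with $|\mu_-(r)|<\mu_+(r)$. The function $\mu_+$ is increasing, $\mu_+(1)=1$ and $\mu_-(1)=\kappa$. Both functions extend analytically near $1$, and first-order perturbation gives $\mu_+'(1)=1+\rho+\rho'=h$.

Let $z$ solve \eqref{eq:bethe} with $j\ge1$, and put $r=|z|$. The entries of $M(z)$ are bounded in modulus by those of $M(r)$, so $|\mu|\le\mu_+(r)$. Therefore
\[
1\le\mu_+(r)^{m-2j}(|\kappa|r^4)^j=\mu_+(r)^m\Big(\frac{|\mu_-(r)|}{\mu_+(r)}\Big)^j .
\]
This forces $r>1$. If $m(r-1)$ stays bounded as $m\to\infty$, then taking logarithms gives
\[
hm(r-1)\ge\min\{j,2\}\log(1/|\kappa|)-o(1).
\]

It remains to find a root with $j=1$ which attains this bound. For $z=1+\zeta/m$, the function $\mu_+(z)^{m-1}\mu_-(z)-1$ converges locally uniformly to $\kappa e^{h\zeta}-1$. By Hurwitz's theorem, it has a zero with $h\operatorname{Re}\zeta\to\log(1/|\kappa|)$ and $\zeta$ bounded. This is a root of $F_{m,1}$, and the proof is complete. \qed

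\section{Proof of Theorem \ref{thm:mix}}\label{sec:pmix}

By Lemma \ref{lem:interior}, we may work with $P$. Put $\lambda:=|\kappa|$, $Q:=LR$ and
\[
r_0:=\Big\lceil\frac{\log m}{2\log(1/\lambda)}\Big\rceil .
\]
Let $\theta>0$ be the smallest entry of $L$ and $R$. The letters $c,c_0,c_1$ denote constants depending only on $L$ and $R$. We fix an integer $K\ge1$ and let $m\to\infty$.

Define $X_j:=(b_j,\dots,b_{j+m-1})$. Since $|k_\eta|\le m$, Proposition \ref{prop:circuit} and \eqref{eq:free} show that $(X_j,C_j)_{j\ge m}$ is a Markov chain, whose transitions do not depend on the initial state $\eta$. Namely, we draw $a_j$ from $L(b_j,\cdot)$ and $b_{j+m}$ from $R(a_j,\cdot)$, and we add $1+a_j+b_j$ to $C_j$.

Let $\Gamma_r(x)$ be the law of $(X_{j+rm},C_{j+rm}-C_j)$ given $X_j=x$. During these $rm$ steps, the $m$ coordinates evolve as independent two-state chains, each making $2r$ transitions alternately by $L$ and $R$. The increment of $C$ is the sum of their contributions, which we call \emph{rewards}. Each reward is at most $3r$ and has mean $hr+O(1)$, because the second eigenvalue of $Q$ is $\kappa$. Hence the increment has
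\begin{equation}\label{eq:mv}
\text{mean }hrm+O(m)\quad\text{and variance at most }9r^2m .
\end{equation}

The sequence $(X_i,C_i)_{i\ge j}$ determines $a_i,b_i$ for $i\ge j$. By \eqref{eq:free}, it determines $\tau(x,k)$ for $k\ge2j+m$. In each column the first of these zeros is at a time at most $2C_j+3(m+1)$. Consequently:
\begin{itemize}
\item[($*$)] On $\{C_j\le T-3m\}$, the conditional law of $\eta_T$ given $(X_j,C_j)$ is a function of $X_j$ and $T-C_j$ only. The same holds at stopping times $j\ge m$.
\end{itemize}

\subsection{Upper bound}

Let $r:=r_0+K$, and write $|x|$ for the number of $1$s in $x\in\{0,1\}^m$. We need two lemmas.

\begin{lemma}\label{lem:bridge}
There is a number $d$ with $|d|\le c_0$ such that for every $x\in\{0,1\}^m$ one can construct $(Y,S,S')$ with the following properties. The law of $(Y,S)$ is $\Gamma_r(0)$. The law of $(Y,S')$ is within $c\lambda^K$ of $\Gamma_r(x)$ in total variation. Finally, $\E[(S'-S-d|x|)^2]\le c_0m$.
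\end{lemma}

\begin{proof}
Condition one coordinate chain to end at $y$. It is then an inhomogeneous Markov chain whose transition probabilities, except at the last step, are at least $\theta^2$. Run two such bridges from $0$ and from $1$, independently until they meet and together afterwards. The meeting time has an exponential tail, uniformly in $r$ and $y$, and it bounds the difference $\Delta$ between the reward from $1$ and the reward from $0$. Choose $y$ with law $Q^r(0,\cdot)$ and put $d:=\E\Delta$. Then $|d|$ and $\E\Delta^2$ are at most $c_0$.

Do this independently for the $m$ coordinates. Let $Y$ be the vector of endpoints, $S$ the total reward of the bridges from $0$, and $S'$ that of the bridges from $x_1,\dots,x_m$. The first and last properties follow.

The conditional law of $S'$ given $Y$ is the same as under $\Gamma_r(x)$. So the total variation distance in question equals that between $Q^r(0,\cdot)^{\otimes m}$ and $\bigotimes_iQ^r(x_i,\cdot)$. The Bernoulli parameters lie in $[\theta,1-\theta]$ and differ by at most $\lambda^r$. The relative entropy is thus at most $cm\lambda^{2r}\le c\lambda^{2K}$, and Pinsker's inequality applies.
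\end{proof}

\begin{lemma}\label{lem:smooth}
For every $y$, shifting the second component of $\Gamma_K(y)$ by $1$ changes this law by at most $c(Km)^{-1/2}$ in total variation.
\end{lemma}

\begin{proof}
Condition on all the variables $b_j$. The $Km$ variables $a_j$ are then independent, with parameters in $[\theta^2,1-\theta^2]$. Each can be realized as a fair coin with probability $2\theta^2$. Condition also on which ones are fair coins, and on the values of the others. If there are $N$ fair coins, a unit shift changes the law of their sum by at most $(N+1)^{-1/2}$. Since $N$ is binomial with parameters $Km$ and $2\theta^2$, the mean of this bound is at most $(2\theta^2Km)^{-1/2}$.
\end{proof}

Fix an integer $c_1\ge4+c_0$. Since $C_m\le1+3m$, we have $C_m+d|X_m|\le c_1m$ for every initial state. Let $J$ be the first $j\ge m$ with $C_j+d|X_j|\ge c_1m$. This quantity tends to infinity and changes by at most $3+c_0$ in one step. Hence $J$ is finite and
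\[
\big|C_J+d|X_J|-c_1m\big|\le3+c_0 .
\]

Apply Lemma \ref{lem:bridge} with $x=X_J$. The law of $(X_{J+rm},C_{J+rm})$ is then within $c\lambda^K$ of that of $(Y,c_1m+S+\xi)$, where $(Y,S)$ has law $\Gamma_r(0)$ and $\E|\xi|\le c\sqrt m$.

Now run $Km$ further steps. By Lemma \ref{lem:smooth}, applied conditionally on $(Y,S,\xi)$, removing $\xi$ costs at most $cK^{-1/2}$ in total variation. Therefore the law of $(X_j,C_j)$ at $j=J+(r+K)m$ is within $c(\lambda^K+K^{-1/2})$ of that of $(Y^*,c_1m+S^*)$, where $(Y^*,S^*)$ has law $\Gamma_{r+K}(0)$. The latter law does not depend on the initial state.

By \eqref{eq:mv}, there is a deterministic $T=h(r+K)m+O(m)$ such that $c_1m+S^*\le T-3m$ with probability $1-o(1)$. By ($*$), the laws of $\eta_T$ for any two initial states are within $c(\lambda^K+K^{-1/2})+o(1)$ of each other. Taking $K$ large gives $t_{\rm mix}(\varepsilon)\le hr_0m+O(m)$.

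\subsection{Lower bound}

Start from the empty configuration. Then $e_0=0$, and the gates act at all levels $k\ge0$. So the recursion for $(X_j,C_j)$ holds from $j=0$, with $C_0=0$. We have $b_j=0$ for $0\le j\le(m-1)/2$, and the other coordinates of $X_0$ are independent with law $R(0,\cdot)$. In particular, the pairs $(a_j,b_j)$ in different residue classes modulo $m$ are independent.

Let $r$ be either $r_0-K$ or $2r_0$. Put $T_r:=\lceil\E C_{rm}\rceil=hrm+O(m)$ and
\[
J:=\min\{j\,;\ C_j\ge T_r\},\qquad W_j:=\sum_{i=j}^{j+(m-1)/2}(b_i-\rho).
\]
The steps $C_J,C_{J+1},\dots$ are the successive steps from $T_r$ on at which the cell $0$ is empty, and $b_i=\eta_{C_i}(1)$. Hence $W_J$ is a function of $(\eta_{T_r+T})_{T\ge0}$, and this function does not depend on $r$.

The variable $W_{rm}$ has mean $-\rho\kappa^r(m+1)/2$ and variance at most $m$. Since $\operatorname{Var}C_{rm}\le9r^2m$ and the increments of $C$ are at least $1$, we have $|J-rm|\le m^{2/3}$ with probability $1-o(1)$.

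For $|j-rm|\le m^{2/3}$, the difference $W_j-W_{rm}$ consists of two partial sums of at most $m^{2/3}$ independent bounded terms. Each term has mean at most $\lambda^{r-1}$ in absolute value, which is $O(m^{-1/2})$ for fixed $K$. By Kolmogorov's maximal inequality, $(W_J-W_{rm})/\sqrt m\to0$ in probability.

For $r=2r_0$, the mean of $W_{rm}$ is $O(1)$. For $r=r_0-K$, it is at least $c^{-1}\lambda^{-K}\sqrt m$ in absolute value. By Chebyshev's inequality, the two laws of $W_J$ are at total variation distance at least $1-c\lambda^{2K}-o(1)$. By the Markov property, the same bound holds for the two laws of $\eta_{T_r}$.

By the upper bound, the law for $r=2r_0$ is within $o(1)$ of stationarity. Taking $K$ large gives $t_{\rm mix}(\varepsilon)\ge hr_0m-O(m)$. Since $m=n-3$, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:ness}}\label{sec:pness}

We use local moves of paths, as in the matrix ansatz of \cite{Y} for the six-vertex model on a strip. As in \cite{BS}, we work with a linear functional so that no parameter has to be excluded.

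First we show that $\psi$ exists. The relation \eqref{eq:alg} rewrites $DE$ in terms of $ED$, $D$ and $E$, and the word $DE$ has no self-overlap. Hence the words $E^iD^j$ form a basis, and $\dim\mathcal A_k=\binom{k+2}2$. In the associated graded algebra, $DE$ is a nonzero multiple of $ED$, so $\mathcal A$ has no zero divisors. Both $w\mathcal A_{m-1}$ and $\mathcal A_{m-1}v$ contain $w\mathcal A_{m-2}v$, where $\mathcal A_{-1}=0$. Their sum thus has dimension at most
\[
2\binom{m+1}2-\binom m2=\dim\mathcal A_m-1 .
\]
So a nonzero $\psi$ exists.

Next we identify it. For a path in $\mathcal L$ with slopes $o\in\{\pm1\}^m$, define a signed measure on its bits by
\[
\nu_o(e):=\psi\Big(\prod_{x=1}^mA_{o_x(1+2e(x))}\Big).
\]
From \eqref{eq:alg} we get
\begin{align*}
A_1A_{-1}&=(1-p)A_{-1}A_1+qA_{-3}A_3,& A_1A_{-3}&=A_{-3}A_1,\\
A_3A_{-3}&=pA_{-1}A_1+(1-q)A_{-3}A_3,& A_3A_{-1}&=A_{-1}A_3 .
\end{align*}
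Also, for $a,b\in\{0,1\}$,
\[
A_{-1-2a}-\sum_{b'}L(b',a)A_{1+2b'}=\pm w,\qquad
A_{1+2b}-\sum_{a'}R(a',b)A_{-1-2a'}=\pm v .
\]
These identities have the following meaning. If a local minimum of the path, possibly at an end, is raised by two levels, then the gate at that face maps $\nu_o$ to the measure of the new path.

Any path can be raised by such moves to a translate of any other. Hence the measure of the zigzag path between the levels $0$ and $1$ is invariant under $V(1)$. By Corollary \ref{cor:unique}, it is $Z$ times the stationary law, for some $Z\in\mathbb R$. It follows that every $\nu_o$ is $Z$ times the law of the bits along the path in the stationary circuit.

The products of $m$ factors $A_{\pm1},A_{\pm3}$ span $\mathcal A_m$. So $Z$ determines $\psi$, and $Z\ne0$. Since $A_1+A_3=A_{-1}+A_{-3}=D+E$, we have $Z=Z_m$.

In the stationary circuit, $b_j$ and $a_j$ are the first bits of paths with $o_1=1$ and $o_1=-1$, respectively. As $A_3+A_{-3}=D+E+1$, the ergodic theorem and \eqref{eq:clock} give
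\[
\lim_{j\to\infty}\frac{C_j}j=1+\frac{\psi\big((A_3+A_{-3})(D+E)^{m-1}\big)}{Z_m}=2+\frac{Z_{m-1}}{Z_m}\quad\text{a.s.}
\]
This number lies in $[1,3]$. Its reciprocal is the frequency of zeros in column $0$, and hence in every column, since the zeros of neighboring columns alternate.

Finally, fix $\eta$ and apply Lemma \ref{lem:cut} to the time translates of the trajectory. The steps $T$ with $\eta_T=\eta$ are in bijection with the integers $j$ such that the path $k_\eta+2j$ carries the bits $(|\nabla t_\eta|-1)/2$. The bijection is $T=C_j-t_\eta(0)/2$. These $j$ have frequency $\psi(\prod_xA_{\nabla t_\eta(x)})/Z_m$. Dividing by $\lim_jC_j/j$ gives $\pi(\eta)$. \qed

\section{Proof of Theorem \ref{thm:kpz}}\label{sec:pkpz}

We recall the stochastic six-vertex model on the quadrant $\{1,2,\dots\}^2$. One path enters each column from below, and none enters from the left. Paths go up or right, with at most one on each edge. A single path entering a vertex vertically goes straight with probability $\theta_1$. A single path entering horizontally goes straight with probability $\theta_2$. Let $H_j$ be the number of paths leaving $\{1,\dots,j\}^2$ through its top side.

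\begin{theorem*}[Theorem 1.2 in \cite{BCG}, on the diagonal]
Let $0<\theta_2<\theta_1<1$ and $\omega:=\sqrt{(1-\theta_1)/(1-\theta_2)}$. Define $\chi_j$ by
\[
H_j=\frac{1-\omega}{1+\omega}\,j-\frac{\big(\omega(1-\omega)\big)^{1/3}}{1+\omega}\,j^{1/3}\chi_j .
\]
Then $\chi_j$ converges in law to the GUE Tracy--Widom distribution.
\end{theorem*}

Put $\sigma_k(x):=e_k(x)$ if $x+k$ is even, and $\sigma_k(x):=1-e_k(x)$ otherwise. We regard $\sigma_k(x)=1$ as a particle, moving right in the first case and left in the second. By the definition of the gate, particles are conserved at each face. A single particle moving right goes straight with probability $1-q$, and a single particle moving left goes straight with probability $1-p$. Thus the circuit is a stochastic six-vertex model, whose vertices are the faces of $\mathcal L$.

On the initial path $k_\eta$, the bond $x$ carries a particle exactly when $\nabla t_\eta(x)\in\{1,-3\}$.

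Suppose that $p>q$. By \eqref{eq:profile} and \eqref{eq:step}, $t_\eta$ is an even function, with values $0,-1,2,1,0,\dots$ of period four on $x\ge0$. So all bonds $x\le0$ carry a particle, and no bond $x\ge1$ does. By induction on the level, the gates above the path with $k<|x|$ have two particles as inputs if $x<0$, and none if $x>0$.

The faces with $k\ge|x|$ all lie above the path, and they form a quadrant. By Proposition \ref{prop:circuit}, this quadrant carries the model of the quoted theorem. The right-moving lines are the vertical ones, $\theta_1=1-q$ and $\theta_2=1-p$. Since $C_0=0$, formula \eqref{eq:clock} gives
\[
C_j=2j+\sum_{i<j}\big(\sigma_{2i+1}(1)-\sigma_{2i}(1)\big).
\]
The sum is the net number of particles crossing the first $j$ diagonal vertices from left to right. By conservation of particles in the right half of the $j\times j$ square, it equals $H_j$.

If $p<q$, then $t_\eta$ takes the values $0,1,2,-1,0,\dots$ on $x\ge0$, and the particles occupy exactly the bonds $x\ge1$. The mirror argument gives $C_j=2j-H_j$, with $\theta_1=1-p$ and $\theta_2=1-q$.

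In both cases, substituting the value of $\omega$ yields
\[
C_j=h_*j-g\,h_*^{4/3}j^{1/3}\chi_j .
\]
Now $N_T\le j$ if and only if $C_j\ge T$. For $j=\lfloor T/h_*+yT^{1/3}\rfloor$, this event is $\{g\chi_j\le y+o(1)\}$. Since the Tracy--Widom distribution is continuous, the theorem follows. \qed

\appendix

\section{Bernoulli driving}\label{app}

Let $p=q=0$. In the Bernoulli driving of \cite{PM,PB}, the cell $-1$ is resampled uniformly when the cell $0$ is empty. Otherwise it changes from $0$ to $1$ with probability $\tilde\alpha$, and from $1$ to $0$ with probability $\tilde\beta$. The right end is similar, with parameters $\tilde\gamma,\tilde\delta$. All four parameters lie in $(0,1)$.

\begin{lemma}
The transition matrix for the Bernoulli driving has the same characteristic polynomial as $U$ with
\[
\alpha=\gamma=\frac12,\qquad\beta=\frac{1-\tilde\alpha+\tilde\beta}2,\qquad\delta=\frac{1-\tilde\gamma+\tilde\delta}2 .
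\]
Hence Theorem \ref{thm:spec} applies to it.
\end{lemma}

\begin{proof}
Write the trace of its $T$-th power as a sum over periodic trajectories. Only those with an admissible interior part contribute. Fix this part and sum over the column $-1$. The cell $-1$ is resampled after each zero of column $0$, so the sum factorizes over the intervals between consecutive zeros.

Consider an interval which starts at time $t$, with input $b$ and output $a$. By Lemma \ref{lem:face}, the cell $-1$ influences only the update at $(0,t+1+2b)$, and $a=b$ exactly when the cell $-1$ is empty at that time. This has probability $1/2$ if $b=0$, and $(1-\tilde\alpha+\tilde\beta)/2$ if $b=1$. So the interval contributes $L(b,a)$. The right end is treated in the same way, and the trace equals $\tr P^T$. Lemma \ref{lem:interior} completes the proof.
\end{proof}

\end{document}
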